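# Integral Prym–Tjurin presentations for Fano complete intersections and for arbitrary curves on cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Shen realized the primitive cohomology and the rational Chow groups of a cubic hypersurface as Prym–Tjurin parts on the variety of lines meeting a general rational curve. We extend his theorem to Fano complete intersections. For cubics we allow curves of any genus, with no generality assumption beyond smoothness of the variety of incident lines. The main ingredient is an integral Lefschetz theorem for that variety. We also show that the Chow group statement is false with integer coefficients, and that for cubics of dimension at most five it can fail only for 2-cycles on fourfolds.

## 1. Introduction

### Set-up

We work over $\mathbb C$. Cohomology and Chow groups have integer coefficients unless stated otherwise.

Let $X\subset\mathbb P=\mathbb P^{n+c}$ be a smooth complete intersection of dimension $n\ge3$, with equations $u_1,\dots,u_c$ of degrees $d_j\ge2$. Put
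$$m=\sum_j(d_j-1)-1,\qquad r=n-m.$$
Then $-K_X=rh$, where $h$ is the hyperplane class. We assume that $X$ is Fano and not a quadric, that is, $r\geq1$ and $m\ge1$. The case $m=1$ consists of cubics and intersections of two quadrics.

Call a morphism $f:Z\to X$ **admissible** in either of the following cases.

* **(a)** $Z\subset X$ is a smooth complete intersection of $r$ hypersurface sections.
* **(b)** $m=1$, $Z$ is any smooth connected projective curve, and $f$ is any nonconstant morphism. If $n=3$, we require that $f(Z)$ is not a line.

In both cases $\dim Z=m$. Put
$$e=\int_Zf^*h^m,\qquad \mu=e\prod_j(d_j-1)!.$$
For a cubic, $\mu=2e$. Let $F$ be the Fano scheme of lines on $X$, and define the schemes
$$S=\{(\ell,z)\in F\times Z: f(z)\in\ell\},\qquad Q=\{(\ell,z,x)\in S\times X:x\in\ell\}.$$
They have projections $\pi:S\to Z$, $p:Q\to S$ and $q:Q\to X$. Set $\Phi=p_*q^*$.

Call $f$ **transverse** if $S$ is smooth of pure dimension $n-2$. If $F$ is smooth of the expected dimension, as it is for every smooth cubic and for general $X$ of any multidegree, then a general $Z$ in (a) is transverse by Bertini's theorem.

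For transverse $f$, set $\Psi=q_*p^*$. Then $\Phi\Psi$ is the pull-back to $S\times S$ of the incidence correspondence of lines. Define
$$\sigma=1+\Phi\Psi,\qquad \operatorname{PT}(M)=(\sigma-1)M$$
for a $\sigma$-stable group $M$. In Shen's situation, $\sigma$ agrees on primitive classes with his operator [S1, §§3–4]. Section 7 extends his description of it by secant lines.

On $S$, let $g$ be the Plücker class, and write $h$ for $\pi^*f^*h$. As in [S1], a class on $S$ is *primitive* if its intersection number with every monomial $g^ah^b$ of complementary degree is zero. A superscript $\circ$ denotes primitive classes. Let $A_i(X)\subset CH_i(X)$ be the subgroup of cycles of degree zero.

### Known results

Shen [S1] takes a cubic $X$ and a general rational curve $Z$ of degree $e\ge2$. He proves that $(\sigma-1)(\sigma+2e-1)=0$ on primitive classes, and that $\Phi$ induces isomorphisms
$$H^n(X)_{\rm prim}\cong\operatorname{PT}(H^{n-2}(S)^\circ)(-1),\qquad A_i(X)_{\mathbb Q}\cong\operatorname{PT}(CH_{i-1}(S)^\circ_{\mathbb Q}),$$
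with cohomology taken modulo torsion. The closest other results that I know are these.

* Fano threefolds were treated by Tjurin [T] and Bloch–Murre [BM]. Lewis [Le] studied higher-dimensional analogues for general hypersurfaces.
* Izadi [I] treated the cohomology of a cubic using a line.
* Integral statements for 1-cycles are known for general rational curves on cubic threefolds [S2], and for general lines on cubic fourfolds [S3, Hu].
* Beauville [B, Proposition 5] proved $\Phi\alpha\cdot\Phi\alpha'=-\mu\,\alpha\cdot\alpha'$ on primitive cohomology when $n\ge2m+1$.
* The cylinder map from the *whole* of $F$ is onto $H_n(X)$ for every smooth Fano complete intersection, by Voisin [V1, Theorem 1.13], following Shimada [Sh]. Lyu [Ly] proved an integral Chow analogue for cubics, again for the whole of $F$.

### New results

**Theorem A.** *Let $f$ be admissible. The scheme $S$ may be singular. The map*
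$$\Theta_k:\bigoplus_{a>0}H^a(X)\otimes H^{k+2-a}(Z)\longrightarrow H^k(S),\qquad \alpha\otimes\zeta\mapsto\Phi(\alpha)\,\pi^*\zeta,$$
*is bijective for $k<n-2$. For $k=n-2$ it is injective with torsion-free cokernel. In particular, the cylinder map $H_{n-2}(S)\to H_n(X)$ is onto.*

**Theorem B.** *Let $f$ be admissible and transverse.*

1. *The operator $\sigma$ preserves $H^*(S)^\circ$ and $CH_*(S)^\circ$, and on them*
$$(\sigma-1)(\sigma+\mu-1)=0.$$
2. *The group $H^{n-2}(S)$ is torsion-free, and $\Phi$ is an isomorphism of integral Hodge structures*
$$H^n(X)_{\rm prim}\xrightarrow{\sim}\operatorname{PT}(H^{n-2}(S)^\circ)(-1).$$
*It multiplies the intersection form by $-\mu$. Its image is the whole kernel of $\sigma+\mu-1$ on $H^{n-2}(S)^\circ$.*
3. *For all $i$, $\Phi$ is an isomorphism*
$$A_i(X)[1/\mu]\xrightarrow{\sim}\operatorname{PT}(CH_{i-1}(S)^\circ[1/\mu]).$$
4. *With integer coefficients, $\Phi$ is an isomorphism $CH_1(X)_{\rm alg}\xrightarrow{\sim}\operatorname{PT}(CH_0(S)^\circ)$.*

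Shen's theorem follows from (1)–(3) by taking a cubic and a general rational curve. The next theorem shows that denominators are needed in (3).

**Theorem C.** *Let $X$ be a smooth cubic.*

1. *If $n\le5$ and $(n,i)\ne(4,2)$, then $\Phi:A_i(X)\to\operatorname{PT}(CH_{i-1}(S)^\circ)$ is an isomorphism for every admissible transverse curve.*
2. *For a Zariski dense set of cubic fourfolds there is a class $\alpha\in A_2(X)$ with the following property. For every $e\ge2$ and a very general rational curve of degree $e$, we have $\Phi(k\alpha)\in\operatorname{PT}(CH_1(S)^\circ)$ only if $e$ divides $k$.*

So, even in Shen's situation, a statement valid for all cubics must invert every prime dividing $e$. I do not determine whether $\Phi$ is injective on all integral Chow groups in higher dimensions.

The main difficulty is Theorem A in case (b), where the usual Lefschetz theorems do not apply. We show that a failure would produce a nontrivial étale neighbourhood of the curve, and we exclude this by Mori theory.

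## 2. Étale neighbourhoods of curves

The following is an analogue of Ein's theorem that ramification divisors over projective space are ample [E]. The vanishing arguments are of the kind introduced by Fujita [Fj].

**Proposition 2.1.** *Assume $m=1$. Let $T\to X$ be separated, étale and of finite type, with $T$ connected. Suppose that $T$ contains a complete integral curve $C$. If $n=3$, assume that the image of $C$ is not a line. Then $T\to X$ is an open immersion.*

*Proof.* By Zariski's main theorem, $T$ is open in the normalization $X'$ of $X$ in $\mathbb C(T)$. Let $V\to X'$ be the canonical modification ([BCHM]; [Ko, Theorem 1.31]). It is projective, birational, and an isomorphism over $T$. The variety $V$ has canonical singularities, and $K_V$ is relatively ample.

Let $\rho:V\to X$ be the induced map, and put $H=\rho^*h$. The ramification divisor
$$R\sim K_V+(n-1)H$$
is effective and disjoint from $T$. Hence $R\cdot C=0$.

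The divisor $K_V+tH$ is ample for $t\gg0$. Let $\tau$ be the infimum of such $t$. Since $H$ is nef and $R$ is not ample, $\tau\ge n-1$. By the rationality and base-point-free theorems [KM, Theorems 3.5 and 3.3], $\tau$ is rational and $D=K_V+\tau H$ is semiample.

Let $\phi:V\to\bar V$ be the contraction defined by $D$. It is not an isomorphism. The divisor $H$ is $\phi$-ample, because $D+H$ is ample. So $\rho$ is finite on the fibres of $\phi$, and $-K_V\equiv\tau H$ on them.

If $\bar V$ is a point, then $R\equiv(n-1-\tau)H$, which forces $R=0$. By purity of the branch locus, $X'\to X$ is étale. Since $X$ is simply connected, $X'=X$, and we are done. We now assume $\dim\bar V>0$ and derive a contradiction.

*Step 1: all fibres have dimension at most $n-2$.* Suppose a fibre contains a prime divisor $G$. Intersect $n-2$ general members of $\rho^*|h|$. This gives an integral surface $V_2$ with canonical singularities [KM, Lemma 5.17], and an integral curve $G_1=G\cap V_2$. Since $\operatorname{Pic}X=\mathbb Zh$, we have $H\cdot G_1\ge\deg\rho(G)\ge\deg X\ge3$. Therefore
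$$-K_{V_2}\cdot G_1=(\tau-n+2)\,H\cdot G_1\ge3.$$
The minimal resolution of $V_2$ is crepant, so by adjunction the strict transform of $G_1$ has positive self-intersection.

On the other hand, $D\cdot G_1=0$. The nef divisor $D|_{V_2}$ is not numerically trivial, because $V_2$ passes through two general points of $V$. This contradicts the Hodge index theorem.

*Step 2: $\phi$ is not birational.* Suppose it is. Let $s\geq1$ be the largest fibre dimension, and let $G$ be an $s$-dimensional integral component of a fibre. Since $s+1\le\tau$, the divisor $-(s+1)H-K_V$ is $\phi$-nef and $\phi$-big. Kawamata–Viehweg vanishing gives $R^s\phi_*\mathcal O(-(s+1)H)=0$. As $R^{s+1}\phi_*$ vanishes on all coherent sheaves, we get
$$H^s(G,\mathcal O(-(s+1)H))=0.$$
But sections of $H$ define a finite surjection $G\to\mathbb P^s$. The trace makes $H^s(\mathbb P^s,\mathcal O(-s-1))\ne0$ a direct summand of this group, a contradiction.

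*Step 3: the fibration case.* A general fibre $G$ now has canonical singularities and dimension $s$, with $1\le s\le n-2$. By Kawamata–Viehweg vanishing, the degree $s$ polynomial $\chi(G,kH)$ equals $1$ at $k=0$ and vanishes at the integers $-\tau<k<0$. Hence $s=n-2$, $\tau=n-1$, and $\chi(G,kH)=\binom{k+s}{s}$. So $H^s\cdot G=1$, and $X$ is covered by linear spaces of dimension $n-2$.

For $n\ge4$ this is impossible. The lines through a general point of $X$ form a smooth complete intersection of type $(2,3)$ or $(2,2)$ in $\mathbb P^{n-1}$. It is irreducible of dimension $n-3$, so it contains no linear $\mathbb P^{n-3}$.

For $n=3$ we have $D\sim R$, so $C$ lies in a fibre. Vanishing gives $R^1\phi_*\mathcal O(-H)=0$, and all fibres have dimension at most one. As in Step 2, $H^1(C,\mathcal O(-H))=0$. Riemann–Roch then gives $H\cdot C=1$, which was excluded. ∎

## 3. Proof of Theorem A

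Fix a finite prime field $\Lambda$. We use the following forms of Artin vanishing. They follow from [BBD, §4.1] and Mayer–Vietoris.

* **(V1)** Let $\varphi:V\to X$ be a morphism, with $V$ smooth of pure dimension $v$. If, locally over $X$, the variety $V$ is a union of $a$ affine open sets, then $R\varphi_!\Lambda\in{}^pD^{\ge v-a+1}$.
* **(V2)** If $K\in{}^pD^{\ge s}(U)$ and the variety $U$ is a union of $b$ affine open sets, then $H^k_c(U,K)=0$ for $k\le s-b$.

Let $W\subset X\times X$ be the union of the diagonal and the set of pairs lying on a line of $X$. Let $W_Z\subset X\times Z$ be its inverse image. Using the second projection, put
$$K=R\,\mathrm{pr}_{2!}\,\Lambda_{(X\times X)\setminus W}.$$
Base change gives $H^k(Z,f^*K)=H^k(X\times Z,W_Z;\Lambda)$.

**Lemma 3.1.** *We have $H^k(X,K)=0$ for $k\le n$, and $K\in{}^pD^{\ge n+r+1}(X)$.*

*Proof.* Expand $u_j(sx+tz)=\sum_i s^it^{d_j-i}u_{j,i}(x,z)$. The set $W\subset X\times X$ is cut out by the $m+1$ forms $u_{j,i}$ with $0<i<d_j$. They are sections of ample line bundles, so the complement of $W$ is a union of $m+1$ affine open sets. By (V2), $H^k(X,K)=0$ for $k\le2n-m-1=n+r-1$.

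For the second assertion, let $Y\to X$ be the $\mathbb P^{n+c-1}$-bundle of pairs $(\ell,z)$, where $\ell\subset\mathbb P$ is a line through $z\in X$. Let $Y^0$ be the open set where $\ell\not\subset X$. Locally over $X$, its complement is cut out by the positive-degree Taylor terms of the $u_j$ at $z$. There are $\sum d_j=m+c+1$ of these. Since $\dim Y=2n+c-1$, (V1) shows that the compactly supported direct image of $\Lambda_{Y^0}$ lies in ${}^pD^{\ge2n-m-1}$.

The map
$$(\mathbb P\times X)\setminus W\longrightarrow Y^0,\qquad (x,z)\mapsto(\overline{xz},z),$$
is an $\mathbb A^1$-bundle, so it shifts compactly supported cohomology by two. Hence
$$K':=R\,\mathrm{pr}_{2!}\,\Lambda_{(\mathbb P\times X)\setminus W}\in{}^pD^{\ge2n-m+1}.$$

Finally, there is a triangle $K'\to K\to K''[1]\to$, where $K''$ is the constant complex with fibre $R\Gamma_c(\mathbb P\setminus X,\Lambda)$. By the Lefschetz theorem this fibre lies in degrees at least $n+1$. So $K''[1]\in{}^pD^{\ge2n}$. The assertion follows because $2n\ge2n-m+1=n+r+1$. ∎

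**Proposition 3.2.** *If $f$ is admissible, then $H^k(X\times Z,W_Z;\Lambda)=0$ for $k\le n$.*

*Proof.* In case (a), $X\setminus Z$ is a union of $r$ affine open sets. Lemma 3.1 and (V2) give $H^k_c(X\setminus Z,K)=0$ for $k\le n+1$. Therefore $H^k(Z,K)=H^k(X,K)=0$ for $k\le n$.

In case (b), Lemma 3.1 says that $K\in{}^pD^{\ge2n}$. On a variety of dimension $d$ we have ${}^pD^{\ge s}\subset D^{\ge s-d}$. So $K$ has no cohomology sheaves below degree $n$. Put $\mathcal R=\mathcal H^n(K)$. It remains to prove $H^0(Z,f^*\mathcal R)=0$.

If $i$ is the inclusion of a proper closed subset of $X$, then $i^!K\in{}^pD^{\ge2n}\subset D^{\ge n+1}$. Hence $\mathcal R$ has no nonzero local section supported on a proper closed subset.

By the comparison theorem we may regard $\mathcal R$ as a constructible étale sheaf. It is represented by a group algebraic space $\mathcal T$, étale and of finite presentation over $X$. A local section of $\mathcal R$ that vanishes generically is zero, so the zero section of $\mathcal T$ is closed as well as open. Thus $\mathcal T$ is separated and quasi-finite over $X$, and therefore a scheme [Kn, II.6.16].

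A nonzero element of $H^0(Z,f^*\mathcal R)$ is a lift of $f$ to a connected component $T\subset\mathcal T$ other than the zero section. By Proposition 2.1, $T\to X$ is an open immersion. The complement $X\setminus T$ misses the curve $f(Z)$. Every nonzero effective divisor on $X$ is ample, so this complement has codimension at least two.

Hence $T$ contains a smooth complete intersection curve $Z'\subset X$. This gives a nonzero element of $H^0(Z',\mathcal R)=H^n(Z',K)$, contradicting case (a). ∎

*Proof of Theorem A.* Proposition 3.2 holds for every finite prime field. By universal coefficients, $H^k(X\times Z,W_Z;\mathbb Z)$ vanishes for $k\le n$ and is torsion-free for $k=n+1$.

Let $\Gamma\subset W_Z$ be the graph of $f$. The exact sequence of the triple shows that
$$H^{k+2}(X\times Z,\Gamma)\longrightarrow H^{k+2}(W_Z,\Gamma)\tag{3.1}$$
is bijective for $k<n-2$, and injective with torsion-free cokernel for $k=n-2$.

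The graph is a retract of $X\times Z$, and $H^*(X)$ is torsion-free. So the rule $\alpha\otimes\zeta\mapsto\alpha\times\zeta-1\times(f^*\alpha\cdot\zeta)$ identifies the source of $\Theta_k$ with the source of (3.1).

View $S$ as the section $x=f(z)$ of the $\mathbb P^1$-bundle $Q$. The proper map $Q\to W_Z$ restricts to a homeomorphism $Q\setminus S\to W_Z\setminus\Gamma$. Thus
$$H^{k+2}(W_Z,\Gamma)\cong H^{k+2}(Q,S)\xrightarrow[\sim]{\ p_*\ }H^k(S).$$
By the projection formula, these identifications turn (3.1) into $\Theta_k$. The statement on homology follows by duality. ∎

The exception in (b) is necessary. If $Z$ is a general line on a cubic threefold, the universal line is étale over $X$ along the fibre $\{[Z]\}\times Z$. This fibre is then a connected component of $S$, so $S$ is disconnected.

## 4. The cycle relation

From now on $f$ is admissible and transverse. The projective bundle formula gives
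$$\Phi(h^i)=\sum_{a+b=i-1}h^a(g-h)^b.\tag{4.1}$$
Since $\Psi$ is adjoint to $\Phi$, it sends primitive classes to classes of degree zero. We count odd cohomology classes as having degree zero.

**Proposition 4.1.** *Let $\alpha$ be a class of degree zero in $CH_*(X)$ or $H^*(X)$. Then $\Phi\alpha$ is primitive and $\Psi\Phi\alpha=-\mu\alpha$.*

The proof extends Shen's construction of the third intersection point [S1, §2].

*Proof.* Let $b:B\to X\times Z$ be the blow-up of the graph $\Gamma$, with exceptional divisor $E$. Write $h_x,h_z$ for the two hyperplane classes. The line joining $x$ and $f(z)$ defines a rank two bundle $\mathcal U$ on $B$. Its dual has Chern roots $h_z$ and $h_x-E$.

Let $\lambda_x,\lambda_z$ be local linear equations of the two marked points on this line. Let
$$\mathcal E\subset\bigoplus_j\operatorname{Sym}^{d_j}\mathcal U^\vee$$
be the subbundle of forms divisible by $\lambda_x\lambda_z$. It has rank $m+1$, and $u=(u_j)$ is a section of it.

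The zero scheme of $u$ is $Q\cap B$, taken inside the space of triples $(\ell,z,x)$ with $x,f(z)\in\ell\subset\mathbb P$. Since $Q$ is reduced and the locus $x\ne f(z)$ is dense in it, $Q\subset B$. So $u$ is a regular section with zero scheme $Q$.

*Primitivity.* It follows that $\Psi$ of a monomial in $g,h$ is the push-forward to $X$ of a polynomial in $h_x,h_z,E$. For $k>0$, the class $b_*E^k$ is, up to sign, a Segre class of the normal bundle $f^*T_X$ of $\Gamma$. These Segre classes are polynomials in $h$.

Hence $\Psi$ of a monomial is a combination of powers of $h$ and classes $h^if_*[Z]$. All of these lie in $\mathbb Q[h]$ in cohomology. By adjunction, $\Phi\alpha$ is primitive.

*The relation.* Let $y$ be the variable point of $\mathbb P(\mathcal U)$. The correspondence $\Psi\circ\Phi$ is the push-forward under $(x,y)$ of $Q\times_SQ\subset\mathbb P(\mathcal U)$.

Let $D_x,D_z\subset\mathbb P(\mathcal U)$ be the sections $y=x$ and $y=f(z)$. The pseudo-divisor $H_j=\{u_j(y)=0\}$ decomposes as
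$$H_j=D_x+D_z+D_j.$$
Let $\mathcal E'$ be the subbundle of the pull-back of $\mathcal E$ consisting of forms divisible by $\lambda_x\lambda_z\lambda_y$. The quotient is $\bigoplus\mathcal O(D_j)$. Multiplicativity of localized top Chern classes [Fu, §14.1] gives
$$[Q\times_SQ]=c_{\rm top}(\mathcal E')\,D_1\cdots D_c\cdot[\mathbb P(\mathcal U)].$$
By telescoping we obtain, in the Chow group of the locus $\{y\in X\}$,
$$[Q\times_SQ]=c_{\rm top}(\mathcal E')\,H_1\cdots H_c\cdot[\mathbb P(\mathcal U)]-\theta\cap[D_x]-\theta\cap[D_z],\tag{4.2}$$
where
$$\theta=c_{\rm top}(\mathcal E')\sum_j\prod_{i<j}H_i\prod_{i>j}D_i$$
has degree $m$. We push the three terms forward to $X\times X$.

The first term is the restriction of a class on $X\times\mathbb P$. So it has the form $\sum a_i\times h^i$.

On $D_z\cong B$, the class $\theta$ is a polynomial of degree $m<n$ in $h_x,h_z,E$. Since $b_*E^k=0$ for $0<k<n$, the third term has the form $\sum h^i\times b_i$.

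The class $\theta\cap[D_x]$ pushes forward to a multiple of the diagonal. We compute the multiple on the fibre over a point $x\notin f(Z)$, which is a copy of $Z$. On this fibre $\mathcal U=\mathcal O\oplus\mathcal O(-1)$, and
$$H_i=0,\quad D_z=0,\quad D_x=-h,\quad D_i=h,\quad \mathcal E'=\bigoplus_j\bigoplus_{i=2}^{d_j-1}\mathcal O(i).$$
So $\theta$ restricts to $\prod_j(d_j-1)!\,h^m$, which has degree $\mu$. We have proved
$$\Psi\circ\Phi=-\mu\Delta_X+\sum a_i\times h^i+\sum h^i\times b_i\quad\text{in }CH_n(X\times X).$$

Apply this to $\alpha$. The last sum acts as zero, so $\Psi\Phi\alpha+\mu\alpha$ is an integer multiple of a power of $h$. It has degree zero, because $\Phi\alpha$ is primitive. Hence it vanishes. ∎

## 5. Proof of Theorem B

**(1)** By §4, $\Phi\Psi$ preserves primitive classes. On them,
$$(\sigma-1)(\sigma+\mu-1)=\Phi(\Psi\Phi+\mu)\Psi=0.$$

**(2)** The cohomology groups of $X$ and $Z$ are torsion-free. By Theorem A, $H^{n-2}(S)$ is torsion-free and $\Theta_{n-2}$ is a split injection.

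Let $\alpha\in H^n(X)_{\rm prim}$. Define a linear form on the source of $\Theta_{n-2}$ by $\gamma\otimes1\mapsto\alpha\cdot\gamma$ on $H^n(X)\otimes H^0(Z)$, and by zero on the other summands. Extend it to $H^{n-2}(S)$. By Poincaré duality, the extension is intersection with some $\beta\in H^{n-2}(S)$. Then $\Psi\beta=\alpha$.

Moreover $\beta$ is orthogonal to all classes $\Phi(h^i)\pi^*\zeta$ of complementary degree. For $2i<n$ this holds by construction, and for $2i=n$ it holds because $\alpha$ is primitive. By (4.1), $\Phi(h^i)$ is monic of degree $i-1$ in $g$. Hence
$$\beta\cdot g^a\pi^*\zeta=0\quad\text{for all }a,\zeta\text{ with }2a+\deg\zeta=n-2.\tag{5.1}$$
In particular $\beta$ is primitive. So $\Psi$ maps $H^{n-2}(S)^\circ$ onto $H^n(X)_{\rm prim}$, and
$$\operatorname{PT}(H^{n-2}(S)^\circ)=\Phi(H^n(X)_{\rm prim}).$$

The map $\Phi$ is an injective morphism of Hodge structures of type $(-1,-1)$, and
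$$\Phi\alpha\cdot\Phi\alpha'=\alpha\cdot\Psi\Phi\alpha'=-\mu\,\alpha\cdot\alpha'.$$
Finally, suppose $\beta$ is primitive and $(\sigma+\mu-1)\beta=0$. Then $\mu\beta=-\Phi\Psi\beta$ lies in $\Phi(H^n(X)_{\rm prim})$. This sublattice is saturated by Theorem A, so it contains $\beta$.

**(3)** After inverting $\mu$, Proposition 4.1 shows that $\Phi$ is injective on $A_i(X)$, and that $\Psi$ maps $CH_{i-1}(S)^\circ$ onto $A_i(X)$.

**(4)** By Theorem A, $S$ is connected. So $\Psi$ maps $CH_0(S)^\circ$ into $CH_1(X)_{\rm alg}$. It is onto, because this group is divisible and $\Psi\Phi=-\mu$. It remains to show that $\Phi$ is injective. Its kernel is killed by $\mu$.

When $n$ is odd, Theorem A shows that $\Phi$ is injective on $H^n(X)\otimes\mathbb R/\mathbb Z$. In terms of intermediate Jacobians,
$$J^n(X)\to J^{n-2}(S)\ \text{ is injective.}\tag{5.2}$$
For $n=3$, the Abel–Jacobi map $CH_1(X)_{\rm alg}\to J^3(X)$ is an isomorphism because $CH_0(X)=\mathbb Z$ [BS]. So (5.2) suffices.

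For $n\ge4$ we have $H^{2n-3}(X)=0$. If $\alpha\in CH_1(X)_{\rm alg}$ is torsion, then $\Phi\alpha$ is a torsion zero-cycle with trivial Albanese image. By Roitman's theorem [R], $\Phi\alpha=0$, and so $\mu\alpha=0$. Thus the torsion subgroup of the divisible group $CH_1(X)_{\rm alg}$ is divisible and killed by $\mu$. It is therefore zero, and $\Phi$ is injective. ∎

## 6. Proof of Theorem C

### Part (1)

As in §5, it suffices to show that $A_i(X)$ is divisible and that $\Phi$ is injective on it.

The groups $A_0$, $A_{n-1}$ and $A_n$ vanish. The group $CH_1(X)$ is generated by lines [S2] and $F$ is connected. So $A_1(X)=CH_1(X)_{\rm alg}$, and Theorem B(4) applies.

Two cases remain, both with $n=5$. By [BS], $A_3(X)=CH^2(X)_{\rm hom}\cong J^3(X)=0$. By Fu–Tian [FT], the Abel–Jacobi map $A_2(X)=CH^3(X)_{\rm hom}\to J^5(X)$ is an isomorphism. So $A_2(X)$ is divisible, and (5.2) gives injectivity.

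### Part (2)

For a cubic fourfold, the lines through a point $z$ form a scheme $F_z\subset\mathbb P^3$ cut out by a quadric and a cubic. As $(X,z)$ varies, these two forms are arbitrary.

The pairs of forms that do not define an irreducible curve have codimension at least two. Indeed, quadrics of rank at most two have codimension three, a general cubic section of a quadric of rank three is irreducible, and reducible $(3,3)$-curves on a smooth quadric have codimension three. Hence there is a dense open set $\mathcal M$ of smooth cubic fourfolds for which $F_z$ is an irreducible curve outside a subset of codimension at least two in $X$.

**Lemma 6.1.** *Let $X\in\mathcal M$, and let $Z$ be a very general rational curve of degree $e\geq2$. Then*
$$\beta\cdot\Phi\gamma\in e\mathbb Z\qquad\text{for all }\beta\in NS(S),\ \gamma\in H^4(X)_{\rm prim}.\tag{6.1}$$

We use two facts about Katz's middle convolution ([Ka, Theorem 2.9.8 and Corollary 3.3.6]; see also [DR]). Let $\mathcal V$ be a local system on $\mathbb A^1\setminus\Sigma$, with $\Sigma$ finite. Let $\mathcal L_\chi$ be a nontrivial Kummer local system. The local system $MC_\chi(\mathcal V)$ on $\mathbb A^1\setminus\Sigma$ has stalks
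$$MC_\chi(\mathcal V)_t=H^1\bigl(\mathbb P^1,j_*(\mathcal V\otimes\mathcal L_\chi(z-t))\bigr),$$
where $j$ is the open inclusion. Suppose that $\mathcal V$ is irreducible and has nontrivial monodromy at two or more finite points. Then:

* $MC_\chi(\mathcal V)$ is irreducible.
* Each unipotent Jordan block of size $k$ of $\mathcal V$ at infinity gives a Jordan block of size $k+1$ of $MC_\chi(\mathcal V)$ at infinity.

*Proof of Lemma 6.1.* We first prove (6.1) for cyclic covers of a line.

A general line $L$ is transverse [S1, §3]. Being a general free curve, it avoids any given subset of codimension two. So the fibres of $\pi:S_L\to L$ are irreducible curves. Choose a coordinate $z$ on $L$ such that the set $\Sigma$ of critical values of $\pi$ does not contain $\infty$. The decomposition theorem gives
$$R\pi_*\mathbb C=\mathbb C\oplus j_*\mathcal V[-1]\oplus\mathbb C[-2],$$
where $\mathcal V$ is semisimple with trivial monodromy at infinity.

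For $t\in\mathbb A^1\setminus\Sigma$, define $f_t:\mathbb P^1\to L$ by $z=t+w^e$. It is branched only at regular values of $\pi$, so it is transverse. Its surface of lines is a cyclic cover $\nu:S_t\to S_L$.

Let $\chi$ be a nontrivial character of the Galois group $\mathbb Z/e$. A nontrivial Kummer sheaf on $\mathbb G_m$ has no cohomology. So the $\chi$-eigenspaces of $H^2(S_t,\mathbb C)$ form the local system $MC_\chi(\mathcal V)$, and constant summands of $\mathcal V$ contribute nothing.

Every nonconstant irreducible summand of $\mathcal V$ is trivial at infinity, and is therefore ramified at two or more finite points. Its middle convolution is irreducible and has a Jordan block of size two at infinity. Hence $MC_\chi(\mathcal V)$ has no nonzero local subsystem with finite monodromy.

For very general $t$, the group $NS(S_t)$ is stable under monodromy. By the Hodge index theorem, monodromy acts on it through a finite group. Its nontrivial eigenspaces therefore vanish, so the Galois group acts trivially on $NS(S_t)_{\mathbb Q}$.

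Choose a simple arc $\delta\subset L\setminus\Sigma$ from $t$ to $\infty$. The primitive class $\Phi_L\gamma$ has degree zero on the fibres of $\pi$, so it restricts to zero on $\pi^{-1}(\delta)$. It therefore comes from $H^2_c(S_L\setminus\pi^{-1}(\delta))$. The cover $\nu$ is trivial over this open set. Hence $\nu^*\Phi_L\gamma$ is the sum of the $e$ Galois translates of an integral class $\xi$. For $\beta\in NS(S_t)$ we get
$$\beta\cdot\nu^*\Phi_L\gamma=e\,(\beta\cdot\xi).$$
This is (6.1) for $f_t$.

The space of degree $e$ maps $\mathbb P^1\to X$ is irreducible [CS, Theorem 1.1]. Over its open subset of transverse maps, the surfaces $S$ form a smooth projective family, and $\Phi\gamma$ is a flat section of their cohomology. A divisor class on a very general member remains a Hodge class under every parallel transport. Transporting it to $S_t$ proves the lemma. ∎

Hassett's divisors $\mathcal C_d$, with $d>6$ and $6\mid d$, are infinitely many distinct divisors in the moduli space of cubic fourfolds [Ha]. So their members in $\mathcal M$ form a Zariski dense set.

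For such an $X$, the lattice $H^4(X)$ contains a saturated rank two sublattice of Hodge classes that contains $h^2$ and has discriminant $d$. Since $3\mid d$, this sublattice has an orthogonal basis $h^2,\alpha$. The class $\alpha$ is algebraic, by the integral Hodge conjecture for cubic fourfolds [V2]. We regard it as an element of $A_2(X)$. Since $H^4(X)$ is unimodular, there is a class $\gamma$ with $\gamma\cdot h^2=0$ and $\gamma\cdot\alpha=1$.

Suppose $\Phi(k\alpha)=\Phi\Psi\beta$ with $\beta\in CH_1(S)^\circ$. By Theorem A, $k\alpha=\Psi\beta$ in cohomology. Lemma 6.1 now gives
$$k=\Psi\beta\cdot\gamma=\beta\cdot\Phi\gamma\in e\mathbb Z.\qquad∎$$

## 7. The operator $\sigma$ and secant lines

This section is not used above. It extends Shen's geometric description of $\sigma$ to the present setting.

Assume that $f$ is an embedding. Let $S'\subset S$ be the open set where $\ell\cap Z$ is the reduced point $z$. Let $I\subset S\times S$ be the locus where the two lines meet. Assume
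$$\dim\bigl(I\setminus(S'\times S)\bigr)<n-2.\tag{7.1}$$
This holds for every transverse curve of degree at least two with finitely many secant or tangent lines in $X$. Indeed, $S\setminus S'$ is then finite, $S$ is irreducible, and the lines through a general point of $Z$ are not coplanar.

Blow up the locus $\{z'=z\}$ in $S'\times Z$. On the blow-up, the plane $\Pi=\langle\ell,z'\rangle$ is defined everywhere. Let $M$ be the $\mathbb P^1$-bundle of lines $\ell'$ with $z'\in\ell'\subset\Pi$.

Write $u_j|_\Pi=\lambda_\ell v_j$, where $\lambda_\ell$ is an equation of $\ell$. The forms $v_j|_{\ell'}$ vanish at $z'$, so they give a section $v$ of a bundle $\mathcal F$ of rank $m+1$ on $M$. It vanishes exactly when the plane conic $\ell+\ell'$ lies in $X$. Push its localized top Chern class forward to $S'\times S$ and take the closure. By (7.1) this defines a class $J\in CH_{n-2}(I)$, the *secant correspondence*.

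**Proposition 7.1.** *We have $\sigma=J+\Xi$, where $\Xi$ is a sum of operators $\beta\mapsto g^a\pi^*(\zeta\cdot\pi_*(g^b\beta))$ with $\zeta\in CH^*(Z)$.*

*Proof.* We compute with supports in $I$. By (7.1) it suffices to work over $S'$. Put $Q'=p^{-1}(S')$. In the notation of §4, $\Phi\circ\Psi$ is obtained by applying the localized top Chern class of $(\mathcal E,u)$ to $b^![Q'\times Z]$, and pushing forward.

The blow-up formula with supports [Fu, §6.7] writes $b^![Q'\times Z]$ as the strict transform plus a class on $S'\times_ZE$. The latter is a polynomial in the two Plücker classes and classes from $Z$, since the normal bundle of $S'$ in $Q'\times Z$ is an extension of $\pi^*T_Z$ by the tangent line of $\ell$ at $z$. The section $u$ cuts out $S$ in $E$. So this term contributes such a polynomial times $\Delta_Z^![S'\times S]$, which has the form $\Xi$.

The strict transform is the birational image of the space $\tilde M$ obtained from $M$ by choosing a point $x\in\ell\cap\ell'$. This space is the blow-up of $M$ along $\{\ell'=\ell\}$. Its exceptional divisor $N$ has fibres $\ell\times\mathbb P^{m-1}$ over $S'$, and it maps to the diagonal of $S$. On $\tilde M$ we have $\mathcal E=\mathcal F(N)$, and $u$ equals $v$ times an equation of $N$.

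By the residual formula [Fu, Example 14.1.4], the strict transform contributes $J$ plus a multiple of the diagonal. Let $\eta,\xi$ be the hyperplane classes on $\ell\times\mathbb P^{m-1}$. There $\mathcal E=\mathcal O(-\eta)^{\oplus(m+1)}$ and $\mathcal F=\mathcal O(\xi)^{\oplus(m+1)}$. So the multiple is
$$\int_{\ell\times\mathbb P^{m-1}}\frac{(-\eta)^{m+1}-\xi^{m+1}}{-\eta-\xi}=-1.$$
Hence $\Phi\circ\Psi=J-\Delta_S+\Xi$. ∎

The operator $\Xi$ kills the classes satisfying (5.1). By §5, $\Psi$ already maps these classes onto $H^n(X)_{\rm prim}$. So the lattice in Theorem B(2) is also their image under $J-1$.
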